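\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{pop}[dfn]{Proposition}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{cor}[dfn]{Corollary}
\newtheorem{ex}[dfn]{Example}
\newtheorem{innerthm}{Theorem}
\newenvironment{introtheorem}[1]{\renewcommand\theinnerthm{#1}\innerthm}{\endinnerthm}
\newtheorem{innercor}{Corollary}
\newenvironment{introcor}[1]{\renewcommand\theinnercor{#1}\innercor}{\endinnercor}

\newcommand{\R}{\mathbb R}
\newcommand{\lm}[2]{\mathbb{L}^{#1}(#2)}
\newcommand{\ma}{\measuredangle}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cone}{\mathcal C}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\md}{md}
\DeclareMathOperator{\Hess}{Hess}

\title{A rigidity theorem for Lorentzian length spaces with two-sided timelike curvature bounds}
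\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a Lorentzian length space of finite dimension at least three whose timelike curvature is bounded both below and above has constant curvature: it is locally isometric to a timelike convex subset of Minkowski, de Sitter or anti-de Sitter space. The two bounds may be arbitrarily far apart, and neither a manifold structure nor extendibility of geodesics is assumed. In dimension two, an open dense subset is a surface with a Lipschitz Lorentzian metric of bounded curvature. This is the Lorentzian counterpart of the theorem of Berestovskii and Nikolaev.
\vspace{1em}

\noindent\emph{Keywords:} Lorentzian length spaces, synthetic curvature bounds, distance coordinates, constant curvature
\medskip

\noindent\emph{MSC2020:} 53C50, 53C23, 53C24, 53B30
\end{abstract}

\tableofcontents

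\section{Introduction}

In metric geometry, bounding the curvature from both sides singles out the Riemannian manifolds. This is the answer of Berestovskii and Nikolaev to a problem of Alexandrov, see \cite{BN}:

\begin{thm}\label{thm:BN}
Let $Y$ be a locally compact length space with locally extendible geodesics and with Alexandrov curvature locally bounded below and above. Then $Y$ is a Riemannian manifold whose metric is $C^{1,\alpha}$ in harmonic coordinates.
\end{thm}

Every smooth Riemannian manifold belongs to this class. Lorentzian manifolds behave differently. By a theorem of Kulkarni \cite{Kul}, even a one-sided bound for the sectional curvature of all non-degenerate planes forces constant curvature, so one only bounds the curvature of timelike planes. One-sided bounds of this kind have many examples, but Harris \cite{Har} and Dajczer and Nomizu \cite{DN} found that two-sided ones do not:

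\begin{thm}\label{thm:Harris}
A connected smooth Lorentzian manifold of dimension at least three whose timelike sectional curvature is bounded below and above at each point has constant curvature.
\end{thm}

Kunzinger and S\"amann \cite{KS} defined timelike curvature bounds for Lorentzian length spaces by triangle comparison; for smooth spacetimes these agree with the classical bounds \cite{BKOR}. Much is now known about one bound at a time. There are splitting theorems for lower \cite{BORS} and upper bounds \cite{BBCGRR}, a Bonnet--Myers rigidity theorem \cite{Ber}, results on the space of directions \cite{BR}, and applications to inextendibility \cite{BHS}. To our knowledge, the spaces satisfying both bounds have not been determined. Neither of the two theorems above settles this. The proof of Theorem \ref{thm:Harris} is a computation with the curvature tensor, which a Lorentzian length space does not have, and the regularity in Theorem \ref{thm:BN} comes from harmonic coordinates, which are not elliptic in Lorentzian signature. So there could have been non-smooth spaces with genuinely pinched curvature.

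Any answer has to allow for the following examples.

\begin{ex}
A two-dimensional spacetime has only one tangent plane at each point, so it locally satisfies two-sided bounds, whatever its curvature is.

In three-dimensional Minkowski space consider the set $\{x\leq y^2/2-t^2\}$ near the origin. The right hand side is concave along causal lines, so this set contains the segment between any two of its causally related points. Hence its curvature is bounded below and above by $0$. But it is not convex, and its geodesics may stop at the boundary.
\end{ex}

Let $\lm{m}{K}$ be the $m$-dimensional Lorentzian model space of constant curvature $K$. We call a subset of it \emph{timelike convex} if any two of its timelike related points are joined within it by a maximizing geodesic. Our main result is the following.

\begin{introtheorem}{\ref{thm:main}}
Let $X$ be a connected, locally compact, strongly causal, regular Lorentzian length space of finite topological dimension $m\geq3$ whose timelike curvature is locally bounded below and above. Then there is a $K\in\R$ such that every point of $X$ has a neighbourhood admitting a $\tau$- and $\leq$-preserving homeomorphism onto a timelike convex subset of $\lm{m}{K}$ with dense interior.
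\end{introtheorem}

Local compactness and strong causality hold, for instance, if $X$ is globally hyperbolic. We also obtain:

\begin{introcor}{\ref{cor:noPinching}}
$X$ has timelike curvature bounded both below and above by the same constant $K$.
\end{introcor}

\begin{introcor}{\ref{cor:smooth}}
If $X$ satisfies timelike geodesic prolongation, or if it is a topological manifold, then it is a smooth spacetime of constant curvature.
\end{introcor}

\begin{introcor}{\ref{cor:surfaces}}
If instead $m=2$, an open dense subset of $X$ is a $C^{1,1}$ surface with a locally Lipschitz Lorentzian metric of locally bounded curvature.
\end{introcor}

Our method needs the dimension to be finite, and we leave the infinite-dimensional case open.

The first step of the proof resembles a step in Beran's Bonnet--Myers rigidity theorem \cite{Ber}, which builds on \cite{BORS}. There, the distance $c$ from a point to a line is computed with the law of cosines of the model space. Comparison inequalities squeeze $c$ from both sides, so that it is constant along the line (the stacking principle and the $c$-criterion). As a result angles equal comparison angles, and time separations to the line serve as coordinates. In \cite{Ber} the second inequality is supplied by a line of maximal length. Here it is supplied by the second curvature bound, and our estimate applies to \emph{every} timelike geodesic, at the price that $c$ is only constant up to a fixed factor. All our error terms are proportional to $c^2$. They vanish as the plane of the triangle degenerates, and this is what forces constant curvature. Distance coordinates go back to Berestovskii \cite{BN}, and the final algebraic step is that of \cite{Har,DN}.

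Section \ref{sec:prelim} recalls curvature bounds and angles. Section \ref{sec:segments} contains the approximate stacking principle and constructs a Minkowski tangent space at every point. In Section \ref{sec:coordinates} we build charts and a Lipschitz metric. In Section \ref{sec:proof} we show that its curvature is bounded and then constant, and deduce the results above.

\subsection*{Notation and conventions}

Our signature is $(-,+,\dots,+)$, and $R(v,w,w,v)=g(R(v,w)w,v)$. For a Lorentzian scalar product we write $|v|=\sqrt{-\ip{v}{v}}$ if $v$ is timelike, and
\[
Q(v,w)=\ip{v}{w}^2-\ip{v}{v}\ip{w}{w}.
\]
The Euclidean norm on $\R^m$ is $\|\cdot\|$. Dimension means covering dimension. An \emph{$m$-cell} is a subset homeomorphic to $\R^m$. We use the time duals of our statements without restating them.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic theory of Lorentzian length spaces}

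We use the definitions of \cite{KS}. A \emph{Lorentzian pre-length space} is a metric space $X$ with a preorder $\leq$, a transitive relation $\ll$ contained in $\leq$, and a lower semicontinuous function $\tau:X\times X\to[0,\infty]$ which is positive exactly on $\ll$ and satisfies the reverse triangle inequality. The relation $\ll$ is open, and each of $x\leq y\ll z$ and $x\ll y\leq z$ implies $x\ll z$.

We use three further properties of Lorentzian \emph{length} spaces: $\tau$ is the supremum of the lengths of causal curves, $\leq$ is locally closed, and every point is a limit of points in its timelike past and of points in its timelike future. The space is \emph{regular} if distance realizers between timelike related points contain no null piece. It is \emph{strongly causal} if the diamonds $I(x,y)$ generate its topology. In that case:
\begin{equation}\label{eq:basis}
\text{if }x^-\ll x\ll x^+\text{ and }x^\pm\to x,\text{ the }I(x^-,x^+)\text{ form a neighbourhood basis at }x.
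\end{equation}

From now on $X$ is a connected, locally compact, strongly causal, regular Lorentzian length space of finite dimension.

\subsection{Timelike curvature bounds}

The model $\lm{m}{K}$ is Minkowski space for $K=0$, and the universal cover of de Sitter or anti-de Sitter space of curvature $K$ for $K>0$ or $K<0$. Its time separation is $\bar\tau$. Put $D_K=\pi/\sqrt{-K}$ for $K<0$ and $D_K=\infty$ otherwise.

\begin{dfn}[Triangle comparison]
An open set is a \emph{$(\geq K)$-comparison neighbourhood} if the following holds in it.
\begin{itemize}
\item The set $\{\tau<D_K\}$ is open and $\tau$ is continuous on it.
\item Points with $0<\tau<D_K$ are joined by a distance realizer.
\item For points $p,q$ on the sides of a timelike triangle with sides shorter than $D_K$, the corresponding points of the comparison triangle in $\lm{2}{K}$ satisfy $\tau(p,q)\leq\bar\tau(\bar p,\bar q)$.
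\end{itemize}
Reversing the last inequality defines a \emph{$(\leq K)$-comparison neighbourhood}. The timelike curvature of $X$ is \emph{locally bounded below and above} if every point lies in a $(\geq K_1)$- and in a $(\leq K_2)$-comparison neighbourhood, for some $K_1,K_2$.
\end{dfn}

We assume this from now on and work near a given point. After scaling $\tau$ we have $|K_1|,|K_2|\leq1$. We fix a diamond $U=I(p_-,p_+)$ around the point which lies, together with $p_\pm$, in both comparison neighbourhoods and on which $\tau\leq1$. Until the proof of Theorem \ref{thm:main}, all points belong to $U$ and $I^\pm(x)$ stands for $I^\pm(x)\cap U$.

A \emph{segment} of length $\ell>0$ is a curve $\alpha:[0,1]\to U$ with $\tau(\alpha(s),\alpha(t))=(t-s)\ell$ for $s\leq t$. By regularity, any $x\ll y$ are joined by a segment. We put
\[
f_q(x)=\tfrac12\tau(x,q)^2 .
\]

\begin{lem}[The two bounds as a differential inequality]\label{lem:ODE}
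Let $\alpha$ be a segment of length $\ell$, and put $f=f_q\circ\alpha$ and $Q=(f')^2-2\ell^2f$. In the interior of $\{t:\alpha(t)\ll q\}$ the function $f$ is locally $C^{1,1}$, and
\[
|f''-\ell^2|\leq Q\quad\text{almost everywhere.}
\]
\end{lem}
\begin{proof}
Reparametrize $\alpha$ by arclength, so that $\ell=1$, and write $\tau=\tau(\alpha(\cdot),q)$. Then $Q=\tau^2((\tau')^2-1)\geq0$ by the reverse triangle inequality. Let $\sn_K$ solve $y''=Ky$ with $y(0)=0$, $y'(0)=1$, and put $\md_K(r)=\int_0^r\sn_K$. In the model space, $y=\md_K\circ\bar\tau$ solves
\begin{equation}\label{eq:model}
y''=1+Ky .
\end{equation}
Apply triangle comparison to the triangles $\Delta(\alpha(a),\alpha(b),q)$. On every subinterval, $\md_{K_1}\circ\tau$ lies below the solution of \eqref{eq:model} for $K_1$ with the same boundary values, and $\md_{K_2}\circ\tau$ lies above the one for $K_2$. So these functions satisfy \eqref{eq:model} in distributions with $\geq$ and $\leq$, respectively. In particular $f$ is locally semiconvex and semiconcave. By the chain rule the two inequalities read
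\[
-\kappa_{K_1}(\tau)\,Q\leq f''-1\leq-\kappa_{K_2}(\tau)\,Q,\qquad
\kappa_K(\tau)=\frac1{\tau^2}\Big(\frac{\tau\sn_K'(\tau)}{\sn_K(\tau)}-1\Big).
\]
Finally, $|\kappa_K(\tau)|\leq1$ for $|K|\leq1$ and $\tau\leq1$.
\end{proof}

\subsection{Angles and comparison angles}

Let $\alpha,\beta$ be segments starting at $o$. If $\alpha(s)$ and $\beta(t)$ are timelike related, let $\tilde\ma^K(s,t)\geq0$ be the hyperbolic angle at the vertex corresponding to $o$ of the comparison triangle in $\lm{2}{K}$. We use monotonicity comparison (\cite[Thm.\ 4.12]{BS}, \cite[Thm.\ 5.1]{BKR}): \emph{$\tilde\ma^{K_1}$ is non-increasing and $\tilde\ma^{K_2}$ is non-decreasing in $s$ and $t$.} By the law of cosines both have the same limit as $s,t\to0$, the \emph{angle} $\ma(\alpha,\beta)$. It is symmetric and finite, and
\begin{equation}\label{eq:squeeze}
\tilde\ma^{K_1}(s,t)\leq\ma(\alpha,\beta)\leq\tilde\ma^{K_2}(s,t).
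\end{equation}

\begin{dfn}[Tangent space]
For segments $\alpha,\beta$ from $o$ of lengths $\ell_\alpha,\ell_\beta$ put
\[
\ip{\alpha}{\beta}=-\ell_\alpha\ell_\beta\cosh\ma(\alpha,\beta).
\]
Extend this bilinearly to the free real vector space on the segments from $o$. We denote by $V_o$ the quotient by the radical of this form.
\end{dfn}

Thus $V_o$ carries a non-degenerate symmetric bilinear form, so far of unknown dimension and signature. If $\alpha$ has class $v$, then $t\mapsto\alpha(\lambda t)$ has class $\lambda v$.

\section{Segments and directions}\label{sec:segments}

\subsection{Approximate stacking}

In Minkowski space, $\sqrt Q/\ell$ is the distance from $q$ to the line through $\alpha$, that is, the quantity $c$ of \cite{Ber}. There it is constant along $\alpha$. In $U$ it is constant up to a factor.

\begin{pop}[Approximate stacking]\label{pop:stack}
In the situation of Lemma \ref{lem:ODE}, let $\alpha(0)\ll q$ and $J=\{t:\alpha(t)\ll q\}$.
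\begin{enumerate}
\item[(i)] $f$ is $C^{1,1}$ on $J$, and $Q(t)\leq3Q(s)$ for all $s,t\in J$.
\item[(ii)] If $\tau(\alpha(1),q)\geq r>0$, then $|f''|\leq(3+r^{-2})(f(0)-f(1))^2$.
\item[(iii)] If segments $\alpha_k$ converge uniformly to $\alpha$ and $q_k\to q$, then $(f_{q_k}\circ\alpha_k)'(0)\to f'(0)$.
\end{enumerate}
\end{pop}
\begin{proof}
We have $Q'=2f'(f''-\ell^2)$, so $|Q'|\leq2|f'|Q$. As $f$ is monotone with values in $[0,\frac12]$, Gronwall's inequality gives $Q(t)\leq eQ(s)$. Hence $Q$, $f'$ and $f''$ are bounded, which proves (i).

For (ii), the mean value theorem gives an $s$ with $Q(s)\leq f'(s)^2=(f(0)-f(1))^2$. The reverse triangle inequality gives $f(0)-f(1)\geq r\ell$. Now use (i) and Lemma \ref{lem:ODE}.

For (iii), the functions converge uniformly, and by (ii) their second derivatives are uniformly bounded on a short initial interval.
\end{proof}

The next statement is a first variation formula. More general ones are proved in \cite{BBCGRR}; with both bounds it is immediate.

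\begin{pop}[First variation]\label{pop:firstVar}
Let $\alpha,\beta$ be segments from $o$ and $y=\beta(1)$. Then $(f_y\circ\alpha)'(0)=\ip{\alpha}{\beta}$.
\end{pop}
\begin{proof}
Let $\tau(s)=\tau(\alpha(s),y)$. For every $K$, the law of cosines shows that $\cosh\tilde\ma^K(s,1)\to-\tau'(0)/\ell_\alpha$ as $s\to0$. By \eqref{eq:squeeze} this limit equals $\cosh\ma(\alpha,\beta)$.
\end{proof}

\begin{lem}[Hinges]\label{lem:hinge}
Let $\alpha,\beta$ be segments from $o$ with classes $v,w\in V_o$. If
\[
-\ip{w-sv}{w-sv}>3Q(v,w)\quad\text{for all }s\in[0,t],
\]
then $\alpha(t)\ll\beta(1)$.
\end{lem}
\begin{proof}
Put $f=f_{\beta(1)}\circ\alpha$ and $P(s)=-\ip{w-sv}{w-sv}$. By Proposition \ref{pop:firstVar}, $2f$ and $P$ agree to first order at $0$, and $Q(0)=Q(v,w)$. As long as $f$ is positive we have $|f''-|v|^2|\leq3Q(v,w)$, and therefore $|2f-P|\leq3Q(v,w)$. So $f$ cannot have a first zero in $[0,t]$.
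\end{proof}

The proof of the next lemma is the ``strong causality trick'' of \cite{BORS,Ber}.

\begin{lem}[Segments are unique and vary continuously]\label{lem:log}
For $x\in I^+(o)$ there is exactly one segment $\alpha_x$ from $o$ to $x$. Denote its class by $\log_ox$. The map $\log_o$ is injective. The maps $x\mapsto\ip{\log_ox}{w}$, for $w\in V_o$, and $(x,\lambda)\mapsto\alpha_x(\lambda)$ are continuous.
\end{lem}
\begin{proof}
Let $\alpha,\beta$ be segments from $o$ whose classes satisfy $|v|=|w|$ and $\ip{v}{w}=-|v|^2$. Then $Q(v,w)=0$, and Lemma \ref{lem:hinge} gives $\alpha(s)\ll\beta(t)$ and $\beta(s)\ll\alpha(t)$ whenever $s<t$. By \eqref{eq:basis}, $\alpha=\beta$. The assumption holds if $v=w$. It also holds if $\alpha(1)=\beta(1)=x$, by Proposition \ref{pop:firstVar}, because $f_x(\alpha(t))=\frac12(1-t)^2|v|^2$. This proves uniqueness and injectivity.

Continuity of $\ip{\log_ox}{w}$ follows from Propositions \ref{pop:firstVar} and \ref{pop:stack}(iii).

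Let $x_k\to x$ and $\lambda_k\to\lambda$. Then $Q(\log_ox_k,\log_ox)\to0$. If $s<\lambda<t$, Lemma \ref{lem:hinge} gives $\alpha_x(s)\ll\alpha_{x_k}(\lambda_k)\ll\alpha_x(t)$ for large $k$. For $\lambda=0$ replace $\alpha_x(s)$ by any $o^-\ll o$, and for $\lambda=1$ replace $\alpha_x(t)$ by any $x^+\gg x$. By \eqref{eq:basis}, $\alpha_{x_k}(\lambda_k)\to\alpha_x(\lambda)$.
\end{proof}

So for $\lambda\in(0,1]$ the \emph{homothety} $x\mapsto\alpha_x(\lambda)$ with centre $o$ is continuous and injective on $I^+(o)$. Dually, there are homotheties on $I^-(o)$. By the dual lemma and Proposition \ref{pop:stack}(iii),
\begin{equation}\label{eq:pairingCont}
x\mapsto\ip{\log_xq}{\log_xq'}\quad\text{is continuous on }I^-(q)\cap I^-(q').
\end{equation}

\subsection{The tangent space is a Minkowski space}

\begin{lem}[Small simplices are almost affine]\label{lem:simplex}
Let $w_1,\dots,w_k\in V_o$ be linearly independent unit vectors in the directions of segments from $o$. There is a non-degenerate $k$-simplex $\Delta$ in their span, with vertices positive multiples of the $w_j$, with the following property. For small $\varepsilon>0$ there are continuous maps $\sigma_\varepsilon:\Delta\to I^+(o)$, converging uniformly to $o$, such that for each $q\in I^+(o)$, uniformly in $v\in\Delta$,
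\begin{align}
f_q(\sigma_\varepsilon(v))&=f_q(o)+\varepsilon\ip{v}{\log_oq}+O(\varepsilon^2),\label{eq:simplexF}\\
\ip{\log_o\sigma_\varepsilon(v)}{\log_oq}&=\varepsilon\ip{v}{\log_oq}+O(\varepsilon^2).\label{eq:simplexLog}
\end{align}
\end{lem}
\begin{proof}
Choose $L>4\max|\ip{w_i}{w_j}|$, and let $\Delta$ have the vertices $v_0=w_1$ and $v_j=L^jw_j$ for $1\leq j\leq k$. Then
\begin{equation}\label{eq:vertices}
|\ip{v_i}{v_j}|<\tfrac14|v_j|^2\quad\text{for }i<j.
\end{equation}
Let $y_j$ be the point with $\log_oy_j=\varepsilon v_j$. We define $\sigma_\varepsilon$ inductively on the face $\Delta_j$ spanned by $v_0,\dots,v_j$, with values in $J^-(y_j)$, starting with $\sigma_\varepsilon(v_0)=y_0$.

First note that for small $\varepsilon$ the function $f_q$ varies by $O(\varepsilon)$ on $J(o,y_j)$, because it is monotone and $C^1$ along the segment from $o$ to $y_j$. By Proposition \ref{pop:stack}(ii), $f_q$ is therefore affine up to $O(\varepsilon^2)$ along every segment in $J(o,y_j)$. Applying this to segments from $o$ and using Proposition \ref{pop:firstVar}, we see that \eqref{eq:simplexF} and \eqref{eq:simplexLog} are equivalent and hold at the vertices.

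Suppose that $\sigma_\varepsilon$ is defined on $\Delta_{j-1}$ and satisfies them. Let $v\in\Delta_{j-1}$, $x=\sigma_\varepsilon(v)$, $a=\log_ox$ and $b=\varepsilon v_j$. By \eqref{eq:simplexLog} and \eqref{eq:vertices}, $|\ip{a}{b}|\leq\frac13|b|^2$ for small $\varepsilon$. For $s\in[0,1]$ this gives
\[
-\ip{b-sa}{b-sa}\geq\tfrac13|b|^2>\tfrac13|b|^4\geq3Q(a,b),
\]
so $x\ll y_j$ by Lemma \ref{lem:hinge}. Let $\sigma_\varepsilon((1-\lambda)v+\lambda v_j)$ be the point at parameter $\lambda$ of the segment from $x$ to $y_j$. This is continuous by the dual of Lemma \ref{lem:log}. It satisfies \eqref{eq:simplexF} because $f_q$ is almost affine along that segment.
\end{proof}

\begin{pop}[Tangent spaces]\label{pop:tangent}
We have $\dim V_o\leq\dim X$, the form on $V_o$ is Lorentzian, and all vectors $\log_ox$ lie in one timelike cone, which we call future.
\end{pop}
\begin{proof}
Let $w_1,\dots,w_k$ be as in Lemma \ref{lem:simplex}. As the form is non-degenerate, there are $q_1,\dots,q_k\in I^+(o)$ for which the matrix $(\ip{w_j}{\log_oq_i})$ is invertible. Put $F=(f_{q_1},\dots,f_{q_k})$. By \eqref{eq:simplexF}, the map $(F\circ\sigma_\varepsilon-F(o))/\varepsilon$ converges uniformly to a linear isomorphism restricted to $\Delta$. By a degree argument, for small $\varepsilon$ there is a point of $\R^k$ which is attained by every continuous map sufficiently close to $F$ on the compact set $\sigma_\varepsilon(\Delta)$. A compact metric space of dimension less than $k$ admits no map to $\R^k$ with such a stable value \cite[Ch.\ VI]{HW}. Hence $k\leq\dim X$.

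Now take $k=\dim V_o$. By \eqref{eq:simplexLog}, every $v\in\Delta$ is a limit of multiples of classes of segments. These satisfy $Q\geq0$, so $Q(v,v')\geq0$ for $v,v'\in\Delta$. Moreover $\ip{v}{v}<0$, since the vertices have negative products. Take $v$ in the interior of $\Delta$ and $v'=v+\delta z$ with $z\perp v$ and $\delta$ small. This gives $\ip{z}{z}\geq0$, so the form is Lorentzian. The last claim holds because classes of segments have negative products.
\end{proof}

\section{Distance coordinates}\label{sec:coordinates}

\subsection{Charts}

Put $m=\max_{x\in U}\dim V_x$ and fix a point where the maximum is attained. Choose $q_1,\dots,q_m$ in its future whose logarithms form a basis, and put
\[
\Phi=(f_{q_1},\dots,f_{q_m}).
\]
By \eqref{eq:pairingCont}, the Gram matrix $(\ip{\log_xq_i}{\log_xq_j})$ is continuous and invertible for $x$ in a small diamond $W$ around the point. By maximality of $m$, the $\log_xq_i$ form a basis of $V_x$ for all $x\in W$.

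We identify $V_x$ with $\R^m$ by $v\mapsto(\ip{\log_xq_i}{v})_i$. The form on $V_x$ becomes a Lorentzian form $g_x$ on $\R^m$, namely the inverse of the Gram matrix. It depends continuously on $x$, and so does its future cone. Let $\alpha$ be the segment from $x$ to $y$ in $W$. By Proposition \ref{pop:firstVar},
\begin{equation}\label{eq:velocity}
\log_{\alpha(t)}y=(1-t)(\Phi\circ\alpha)'(t).
\end{equation}
After shrinking $W$, Proposition \ref{pop:stack}(ii) gives
\begin{equation}\label{eq:chord}
\|(\Phi\circ\alpha)'(t)-(\Phi(y)-\Phi(x))\|\leq C\|\Phi(y)-\Phi(x)\|^2\quad\text{for all }t\in[0,1].
\end{equation}

\begin{lem}[Timelike chords are timelike related]\label{lem:cones}
Let $x_0\in W$, and let $\cone\subseteq\R^m$ be a closed convex cone whose non-zero vectors are future timelike for $g_{x_0}$. Then $x_0$ has a neighbourhood on which $\Phi$ is injective and on which $\Phi(y)-\Phi(x)\in\cone\setminus\{0\}$ implies $x\ll y$.
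\end{lem}
\begin{proof}
Take a segment ending at $x_0$. By \eqref{eq:velocity} and continuity, its final velocity is future timelike for $g_{x_0}$. Enlarge $\cone$ so that this velocity lies in its interior. Choose a diamond $W_1\ni x_0$ so small that, for some $c>0$,
\[
-g_x(v+v',v+v')\geq c(\|v\|+\|v'\|)^2\quad\text{for }x\in W_1\text{ and }v,v'\in\cone,
\]
and that the diameter of $\Phi(W_1)$ is small compared with $c$ and $1/C$. Let $o\in W_1$ be a point of the chosen segment close to $x_0$. By \eqref{eq:chord}, $x_0$ has a neighbourhood $W'\subseteq W_1\cap I^+(o)$ such that all segments from $o$ to points of $W'$ have their velocities in $\cone$.

Let $x,y\in W'$ with $d=\Phi(y)-\Phi(x)\in\cone$, and let $\alpha$ be the segment from $o$ to $x$. Suppose that $o'=\alpha(t)\ll y$ for some $t<1$; this is true for $t=0$. Put $v=\log_{o'}x\in\cone$, $w=\log_{o'}y$ and $\varepsilon=\|v\|+\|d\|$. By \eqref{eq:chord},
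\[
w-sv=(1-s)v+d+O(\varepsilon^2),\qquad Q(v,w)=O(\varepsilon^4).
\]
Hence $-g_{o'}(w-sv,w-sv)\geq\frac c8\varepsilon^2>3Q(v,w)$ for $s\in[0,\frac12]$, and even for $s\in[0,1]$ if $\|v\|\leq\|d\|$. Lemma \ref{lem:hinge} gives $\alpha(\frac{1+t}2)\ll y$, and $x\ll y$ in the second case. By iteration, $\alpha(t)\ll y$ for all $t<1$. If $d\neq0$, the second case eventually occurs, so $x\ll y$.

If $d=0$, then by symmetry the segment $\beta$ from $o$ to $y$ satisfies $\beta(t)\ll x$ for all $t<1$. Given $s<1$ and $x^+\gg x$, we get $\beta(t)\in I(\alpha(s),x^+)$ for $t$ close to $1$. By \eqref{eq:basis}, $y=\lim_{t\to1}\beta(t)=x$.
\end{proof}

As $X$ is locally compact, we may shrink $W$ so that $\Phi$ embeds it into $\R^m$. Let $U^\circ$ be the set of points of $U$ which have an $m$-cell as an open neighbourhood.

\begin{pop}[Manifold points]\label{pop:manifold}
We have $\dim V_x=m$ for all $x\in U$, so the charts $\Phi$ exist around every point and $\dim U=m$. The set $U^\circ$ is open, dense and connected. If one endpoint of a segment lies in $U^\circ$, then so do all its interior points.
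\end{pop}
\begin{proof}
By \eqref{eq:simplexF} and a degree argument, $\Phi(W)$ has non-empty interior. So $U$ contains an $m$-cell.

Let $z$ be any point of $U$ and $x$ a point of this cell. There is a $y\in U$ with $x,z\ll y$: take a point close to $p_+$ on a distance realizer from $x$ to $p_+$. A homothety with centre $y$ moves a small cell around $x$ into $I^+(z)$. A second one, with centre $z$, moves it as close to $z$ as we like. Hence every non-empty open subset of $U$ contains an $m$-cell.

In particular, for each $o\in U$ the continuous injection $\log_o$ maps an $m$-cell into $V_o$. Thus $\dim V_o=m$, and charts exist everywhere. By invariance of domain in these charts, every $m$-cell in $U$ is open in $U$. It follows that $U^\circ$ is dense and that homotheties map $U^\circ$ into itself, which is the last claim. Finally, any two points of $U^\circ$ have a common timelike future point in $U^\circ$, and the segments to it lie in $U^\circ$.
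\end{proof}

\subsection{The metric}

We now use $\Phi$ to identify an open subset of $U^\circ$ with an open set $\Omega\subseteq\R^m$. By Lemma \ref{lem:cones}, if $v$ is future timelike at $x\in\Omega$, then $x\ll x+\varepsilon v$ for small $\varepsilon$, and $\log_x(x+\varepsilon v)=\varepsilon v+O(\varepsilon^2)$ by \eqref{eq:chord}. Hence
\begin{equation}\label{eq:dense}
\text{the directions of the }\log_xq,\ q\in I^+(x),\text{ are dense in the future cone of }g_x.
\end{equation}

\begin{pop}[Regularity]\label{pop:metric}
For every $q\in U$ the function $f_q$ is locally $C^{1,1}$ on $\Omega\cap I^-(q)$, and its gradient is $\nabla f_q(x)=\log_xq$. The metric $g$ is locally Lipschitz.
\end{pop}
\begin{proof}
Work near a point of $\Omega\cap I^-(q)$, and fix a cone $\cone$ with non-empty interior as in Lemma \ref{lem:cones}. The vector $\log_xq\in\R^m$ is continuous in $x$ by \eqref{eq:pairingCont}. For small $h\in\cone$, Propositions \ref{pop:firstVar} and \ref{pop:stack}(ii) give
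\[
f_q(x+h)-f_q(x)=g_x(\log_xq,\log_x(x+h))+O\big((f_q(x+h)-f_q(x))^2\big).
\]
The left hand side is small by continuity, so by \eqref{eq:chord} it is $O(\|h\|)$, and then
\begin{equation}\label{eq:expansion}
f_q(x+h)=f_q(x)+g_x(\log_xq,h)+O(\|h\|^2).
\end{equation}
Using this for $h$ and $2h$ we get $f_q(x+2h)-2f_q(x+h)+f_q(x)=O(\|h\|^2)$. So the distributional derivatives $\partial_h^2f_q$ are bounded for $h\in\cone$. The tensors $h\otimes h$, $h\in\cone$, span all symmetric tensors. Hence all second derivatives of $f_q$ are bounded, and \eqref{eq:expansion} identifies the gradient.

In particular $f_q$ solves the eikonal equation
\begin{equation}\label{eq:eikonal}
g^{ij}\partial_if_q\,\partial_jf_q=-2f_q .
\end{equation}
Given $x\in\Omega$, by \eqref{eq:dense} we can choose $m(m+1)/2$ points $q$ for which the tensors $df_q\otimes df_q$ form a basis of the symmetric tensors at $x$. Near $x$, the equations \eqref{eq:eikonal} for these points form an invertible linear system for the $g^{ij}$ with Lipschitz coefficients.
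\end{proof}

The components of any other chart are functions $f_q$, so the charts form a $C^{1,1}$ atlas of $U^\circ$. By Proposition \ref{pop:firstVar}, $g$ is a globally defined tensor on $U^\circ$. By \eqref{eq:velocity}, segments in $U^\circ$ are reparametrized gradient curves of the functions $f_q$, and their $g$-length is their $\tau$-length. The Christoffel symbols $\Gamma$ of $g$ are locally bounded. Differentiating \eqref{eq:eikonal}, we get for $Z=\nabla f_q$ that
\begin{equation}\label{eq:ZZ}
\nabla_ZZ=-Z\quad\text{almost everywhere.}
\end{equation}

\begin{pop}[Hessian comparison]\label{pop:Hess}
Let $Z=\nabla f_q$ and $B=\Hess f_q+g$. At almost every point of $\Omega\cap I^-(q)$,
\[
|B(v,v)|\leq Q(v,Z)\quad\text{for all }v\in\R^m.
\]
\end{pop}
\begin{proof}
Fix a countable dense set of points $q'\in U$. At almost every $x$, the metric, the field $Z$ and all those fields $Z'=\nabla f_{q'}$ which are defined near $x$ are differentiable. Let $\alpha$ be the segment from such an $x$ to $q'$, and put $f=f_q\circ\alpha$. By \eqref{eq:velocity}, $f'(t)=(Z'f_q)(\alpha(t))/(1-t)$. This is differentiable at $t=0$, and by \eqref{eq:ZZ} applied to $Z'$,
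\[
f''(0)=Z'Z'f_q+Z'f_q=\Hess f_q(Z',Z').
\]
The inequality of Lemma \ref{lem:ODE} holds at $t=0$, as its right hand side is continuous. It is the claim for $v=Z'(x)$. By \eqref{eq:dense}, the claim holds for all timelike $v$. Finally $B(Z,\cdot)=0$ by \eqref{eq:ZZ}, so neither side changes when a multiple of $Z$ is added to $v$, and a large multiple makes $v$ timelike.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

Let $m\geq2$. The curvature tensor of $g$ has the form $\partial\Gamma+\Gamma\Gamma$, so it is defined as a distribution (compare \cite{GT}). It has the usual algebraic symmetries, and locally
\begin{equation}\label{eq:order}
|R[\varphi]|\leq C\|\varphi\|_{W^{1,1}}
\end{equation}
for each component, where $R[\varphi]$ denotes the value on the test function $\varphi$. In particular, $R$ can be multiplied by Lipschitz functions.

For a smooth metric and any smooth vector field $Z$ we have
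\[
R(\cdot,Z)Z=\nabla(\nabla_ZZ)-\nabla_Z(\nabla Z)-(\nabla Z)^2 .
\]
By mollification this remains true in distributions when $g$ and $Z$ are Lipschitz. Take $Z=\nabla f_q$. Viewing $B$ as an endomorphism, $\nabla Z=B-\mathrm{id}$, and \eqref{eq:ZZ} gives the Riccati equation
\begin{equation}\label{eq:Riccati}
R(\cdot,Z)Z=-\nabla_ZB+B-B^2 .
\end{equation}

\begin{pop}[The curvature is bounded and isotropic]\label{pop:curv}
There is a $K\in L^\infty_{\mathrm{loc}}(\Omega)$ such that $R(v,w,w,v)=-K\,Q(v,w)$ for all $v,w$.
\end{pop}
\begin{proof}
\emph{Rescaling the Riccati equation.} Let $x$ vary near a given point of $\Omega$, let $z\in\R^m$ be bounded and put $q=x+\varepsilon z$. Let $\varphi(\xi)$ be a smooth function with compact support, such that the vectors $y=z-\xi$ for $\xi\in\operatorname{supp}\varphi$ stay in a compact set of future timelike vectors. By Lemma \ref{lem:cones}, $x+\varepsilon\xi\ll q$ for these $\xi$ and small $\varepsilon$. For a constant vector $v$ with $\|v\|\leq1$ put
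\[
R^\varepsilon(\xi)=R(x+\varepsilon\xi),\quad Z^\varepsilon(\xi)=\varepsilon^{-1}Z(x+\varepsilon\xi),\quad b(\xi)=\varepsilon^{-2}B(v,v)(x+\varepsilon\xi).
\]
By \eqref{eq:chord}, $Z^\varepsilon=y+O(\varepsilon)$. By Proposition \ref{pop:Hess}, $B=O(\varepsilon^2)$ and
\begin{equation}\label{eq:bBound}
|b|\leq Q_x(v,y)+O(\varepsilon),
\end{equation}
where $Q_x$ is formed with $g_x$. The coordinate derivative of $Z$ is $B-\mathrm{id}-\Gamma Z=-\mathrm{id}+O(\varepsilon)$. Hence $Z^\varepsilon-y=O(\varepsilon)$ even in the Lipschitz norm. In \eqref{eq:Riccati}, the term $B^2$ and the terms of $\nabla_ZB$ containing Christoffel symbols are $O(\varepsilon^3)$. Dividing by $\varepsilon^2$ and integrating by parts, we obtain
\begin{equation}\label{eq:tested}
R^\varepsilon(v,Z^\varepsilon,Z^\varepsilon,v)[\varphi]=\int b\,\big(\operatorname{div}_\xi(\varphi y)+\varphi\big)\,d\xi+O(\varepsilon).
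\end{equation}

\emph{The curvature is bounded.} Fix $\varphi$ with small support and $\int\varphi=1$, and let $z$ range over a small ball of future timelike vectors. The right hand side of \eqref{eq:tested} is bounded uniformly in $x$, $z$, $v$ and $\varepsilon$. By \eqref{eq:order}, $R^\varepsilon$ has norm $O(1/\varepsilon)$ as a functional on $W^{1,1}$. So replacing $Z^\varepsilon$ by $y$ on the left costs only $O(1)$, and
\[
z\mapsto R^\varepsilon(v,z-\xi,z-\xi,v)[\varphi]
\]
is uniformly bounded on a fixed ball. It is a quadratic polynomial in $z$, so its coefficients are uniformly bounded as well. Its leading part is $R^\varepsilon(v,z,z,v)[\varphi]$. By polarization, all components of $R^\varepsilon[\varphi]$ are uniformly bounded. As functions of $x$, these are mollifications of $R$. Hence $R\in L^\infty_{\mathrm{loc}}$.

\emph{The curvature of timelike planes is bounded.} Let $x$ be a Lebesgue point of $R$, with value $R_x$. Take $z=0$, regard $\varphi$ as a function of $y$, and let $\varepsilon\to0$ in \eqref{eq:tested}. With \eqref{eq:bBound} we get
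\[
\Big|\int R_x(v,y,y,v)\,\varphi\,dy\Big|\leq\int Q_x(v,y)\,\big|(1-m)\varphi-y\cdot\partial_y\varphi\big|\,dy
\]
for every test function $\varphi$ supported in the open future cone. Choose $\varphi(y)=\psi(\|y\|)\chi(y/\|y\|)$, with a fixed bump function $\psi\geq0$ and with $\chi\geq0$ concentrating at one direction. The derivative $y\cdot\partial_y$ does not act on $\chi$. As both $R_x(v,y,y,v)$ and $Q_x(v,y)$ are homogeneous of degree two in $y$, we conclude that
\begin{equation}\label{eq:pointwise}
|R_x(v,y,y,v)|\leq C\,Q_x(v,y)
\end{equation}
for all $v$ and all future timelike $y$, with $C$ depending only on $\psi$ and $m$.

\emph{Degenerate planes.} By continuity, \eqref{eq:pointwise} holds for null $y$, where it reads $|R_x(v,y,y,v)|\leq Cg_x(v,y)^2$. A quadratic form in $v$ with this bound is a multiple of $g_x(v,y)^2$, say $-k(y)g_x(v,y)^2$. If $v$ is null too and not proportional to $y$, then $g_x(v,y)\neq0$, and the symmetry of $R_x$ gives $k(v)=k(y)$. So $k$ is a constant $K(x)$.

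For fixed $v$, the quadratic form $y\mapsto R_x(v,y,y,v)+K(x)Q_x(v,y)$ thus vanishes on the null cone, and is therefore a multiple of $g_x(y,y)$. It also vanishes at $y=v$. So it is zero if $v$ is not null, and then for all $v$ by continuity.
\end{proof}

We will use the following theorem of Mardare \cite{Mar}: \emph{if $\Theta$ is a matrix of bounded measurable one-forms on an open cube with $d\Theta+\Theta\wedge\Theta=0$ in distributions, then $dP=P\Theta$ has a Lipschitz solution with any prescribed value at a given point.}

\begin{pop}[The manifold part]\label{pop:constant}
If $m\geq3$, then $K$ is constant, $(U^\circ,g)$ is locally isometric to $\lm{m}{K}$, and the segments in $U^\circ$ are geodesics.
\end{pop}
\begin{proof}
Take a local Lipschitz orthonormal coframe, written as a column $\theta$, and let $\theta^\flat$ be the row with lowered indices. The connection matrix $\omega$ is bounded, and by Proposition \ref{pop:curv}
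\[
d\theta=-\omega\wedge\theta,\qquad d\omega+\omega\wedge\omega=K\,\theta\wedge\theta^\flat .
\]
In particular $d\omega$ is bounded. The Leibniz rule holds for bounded forms with bounded exterior derivative, by mollification. So we may differentiate the second equation, and we get $dK\wedge\theta^a\wedge\theta^b=0$ for all $a,b$. As $m\geq3$, this gives $dK=0$. Since $U^\circ$ is connected, $K$ is constant on $U^\circ$.

Now
\[
\Theta=\begin{pmatrix}\omega&\theta\\-K\theta^\flat&0\end{pmatrix}
\]
is bounded and satisfies $d\Theta+\Theta\wedge\Theta=0$. It takes values in the Lie algebra of the isometry group of the standard quadric of curvature $K$ in $\R^{m+1}$, or of an affine Minkowski hyperplane if $K=0$. The solution $P$ of $dP=P\Theta$ with initial value the identity takes values in this group. Its last column $\iota$ satisfies $d\iota=\sum_a\theta^aP_a$, where $P_a$ are the other columns. Hence $\iota$ is a $C^{1,1}$ local isometry into the model.

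In the smooth coordinates so obtained, $\tau(\cdot,q)$ is a $C^1$ function with unit timelike gradient, by \eqref{eq:eikonal}. The gradient curves of such a function locally maximize length, so they are geodesics.
\end{proof}

\begin{thm}\label{thm:main}
Let $X$ be a connected, locally compact, strongly causal, regular Lorentzian length space of finite topological dimension $m\geq3$ whose timelike curvature is locally bounded below and above. Then there is a $K\in\R$ such that every point of $X$ has a neighbourhood admitting a $\tau$- and $\leq$-preserving homeomorphism onto a timelike convex subset of $\lm{m}{K}$ with dense interior.
\end{thm}
\begin{proof}
By Proposition \ref{pop:manifold} the local dimension is locally constant, so it equals $m$ everywhere. Fix a point and a diamond $U$ around it as before. Let $K$ be the constant of Proposition \ref{pop:constant}, and shrink $U$ so that $\tau<D_K$ on it. We first show:
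\begin{equation}\label{eq:exact}
\text{for every segment }\alpha\subseteq I^-(q),\ \ \md_K(\tau(\alpha,q))\text{ solves \eqref{eq:model} in arclength.}
\end{equation}

Let $q\in U^\circ$, and take an isometry $\iota$ from a neighbourhood of $q$ into $\lm{m}{K}$. For $x\in U^\circ\cap I^-(q)$, the segment from $x$ to $q$ lies in $U^\circ$, so $\iota$ can be continued along it. These segments depend continuously on $x$, so the continuations define a local isometry on $U^\circ\cap I^-(q)$. It maps each of the segments to a timelike geodesic of the same length, which is less than $D_K$. Hence $\tau(x,q)=\bar\tau(\iota x,\iota q)$. This proves \eqref{eq:exact} if $q$ and the interior of $\alpha$ lie in $U^\circ$. In general, approximate $q$ and the initial point of $\alpha$ by points of $U^\circ$, keeping the endpoint of $\alpha$ fixed. By Proposition \ref{pop:manifold} and Lemma \ref{lem:log} we obtain segments of the previous kind converging uniformly to $\alpha$, and \eqref{eq:exact} passes to the limit.

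Now choose $o\in U$ in the past of our point. Using Proposition \ref{pop:tangent}, identify $V_o$ with the tangent space of $\lm{m}{K}$ at a point $\bar o$, respecting the future cones. The map
\[
\iota=\exp_{\bar o}\circ\log_o:I^+(o)\to\lm{m}{K}
\]
is continuous and injective. Let $x,y\in I^+(o)$. The two functions
\[
t\mapsto\md_K\big(\tau(\alpha_x(t),y)\big),\qquad t\mapsto\md_K\big(\bar\tau(\exp_{\bar o}(t\log_ox),\iota y)\big)
\]
have the same value and derivative at $0$, by Proposition \ref{pop:firstVar}. By \eqref{eq:exact} they solve the same linear equation as long as they are positive, and once they vanish they remain zero. So they agree, and $\tau(x,y)=\bar\tau(\iota x,\iota y)$.

Let $D$ be a diamond around our point whose closure is compact, lies in $I^+(o)$, and carries a closed relation $\leq$. Then $\iota|_D$ is a $\tau$-preserving homeomorphism onto its image. The image is timelike convex, because $\iota$ maps segments to maximizing geodesics. Its subset $\iota(D\cap U^\circ)$ is dense in it and open in the model. For $x,y\in D$, we have $x\leq y$ if and only if $x\ll y'$ for all $y'\in D\cap I^+(y)$. The same condition characterizes $\iota x\leq\iota y$, so $\iota$ preserves $\leq$.

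After undoing the scaling of $\tau$, the number $K$ is locally constant on $X$, and hence constant.
\end{proof}

\begin{cor}\label{cor:noPinching}
Under the assumptions of Theorem \ref{thm:main}, $X$ has timelike curvature bounded both below and above by $K$.
\end{cor}
\begin{proof}
A timelike triangle in $D$ is mapped by $\iota$ to a geodesic triangle in $\lm{m}{K}$. The latter lies in a totally geodesic surface of curvature $K$, so it is its own comparison triangle.
\end{proof}

Recall that $X$ satisfies \emph{timelike geodesic prolongation} if every timelike distance realizer extends beyond its endpoints as a locally distance realizing curve.

\begin{cor}\label{cor:smooth}
Under the assumptions of Theorem \ref{thm:main}, suppose that $X$ satisfies timelike geodesic prolongation or is a topological manifold. Then $X$ is a smooth spacetime of constant curvature, and $\tau$ is its time separation.
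\end{cor}
\begin{proof}
In the second case $U^\circ=U$ by definition. In the first case, let $x\in U$ and choose $p\in U^\circ\cap I^-(x)$. The segment from $p$ to $x$ lies in $U^\circ$, except possibly for $x$. Prolonging it, we find a segment which starts in $U^\circ$ and has $x$ as an interior point. So again $x\in U^\circ$, by Proposition \ref{pop:manifold}.

Thus the maps $\iota$ are charts onto open subsets of the model. Their transition maps are isometries, hence smooth, and they preserve the time orientation. Locally, $\tau$ agrees with the time separation $\tau_g$ of the resulting spacetime. Causal curves of $X$ are therefore causal curves of the spacetime of the same length, which gives $\tau\leq\tau_g$. Subdividing a $g$-causal curve into short pieces and using the reverse triangle inequality gives $\tau_g\leq\tau$.
\end{proof}

\begin{cor}\label{cor:surfaces}
Let $X$ be as in Theorem \ref{thm:main}, but of dimension $2$. Then its manifold points form an open dense $C^{1,1}$ surface. This surface carries a locally Lipschitz Lorentzian metric $g$ with locally bounded curvature, and the $g$-length of each segment in it equals its $\tau$-length.
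\end{cor}
\begin{proof}
This is contained in Propositions \ref{pop:manifold}, \ref{pop:metric} and \ref{pop:curv}, none of which uses $m\geq3$.
\end{proof}

\end{document}
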